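\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\esec}[1]{\medskip\textit{#1}. }
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Energy correlations, tunnel barriers and delay times:\\
Semiclassics agrees with random matrix theory to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a chaotic cavity with ideal leads at a single energy, the
semiclassical diagrams of correlated trajectories are known to reproduce
random matrix theory. The cancellations behind this result fail when the
trajectories have different energies or meet a tunnel barrier. We prove
that the agreement persists. It holds to all orders in the inverse
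channel number, for every correlator of scattering matrix elements at any
number of energies, with a different barrier in each channel, in the
three Dyson classes and throughout the orthogonal--unitary crossover. We
bound the remainder and show that optimal truncation leaves an
exponentially small error, which cannot in general be removed. For times
below a fixed fraction of the Heisenberg time the semiclassical series
converges to the exact random matrix result, even for one channel. We
also prove the conjectured all-order equivalence for the joint moments of
the Wigner delay times, with and without time reversal symmetry.
\end{abstract}

\maketitle

The spectra of classically chaotic systems fluctuate like those of random
matrices \cite{bgs84}. Semiclassics explains this through pairs of orbits
that follow each other along long `links' and are connected differently
inside short `encounters' \cite{sr01,muller05}. The same mechanism acts
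on the scattering trajectories of an open cavity \cite{rs02}. With $N$
ideal channels, a diagram of correlated trajectories receives a factor
$1/N$ per link and $-N$ per encounter \cite{muller07}. Berkolaiko and
Kuipers proved that these rules give every transport moment of random
matrix theory (RMT) to all orders in $1/N$ \cite{bk12,bk13}, and Novaes
obtained the equivalence from matrix integrals \cite{novaes13}.

Diagrammatic rules are also known for trajectories at different energies
\cite{muller07,bk10}, in a weak magnetic field \cite{muller07,sn06}, and
with tunnel barriers \cite{whitney07,kr13}. The weight of an encounter
then depends on its size, so the diagrams paired in Ref.~\cite{bk12} no
longer cancel, and comparisons with RMT have proceeded case by case. For
the delay times, agreement was shown for the second moments and for five
orders of the moment generating function \cite{kss14}. Without time
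reversal symmetry (TRS), matrix integrals have produced explicit series
for energy correlators and delay times \cite{novaes22}, and for special
arrangements of barriers \cite{bn21}. A recent review still lists a
complete proof for the delay times as open \cite{novaes26}. On the RMT
side, Araujo evaluated two families of delay time moments for a uniform
barrier without TRS, and found exponentially small terms that are absent
from the semiclassical series \cite{araujo26}.

Here we treat all these situations together. We show that any RMT
correlator differs from the sum of its semiclassical diagrams of order
less than $K$ by at most $(CK/\Gamma)^K$, where $\Gamma$ is the total
transparency of the leads. The idea is to split the weight of each
encounter into two terms. This reduces the problem to the theorem of
Refs.~\cite{bk12,bk13} for a larger matrix. That matrix must become
infinite to describe energy dependence, so most of the work goes into
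estimates that are uniform in its size.

As in the earlier work, we take the diagrammatic rules as the definition
of the semiclassical theory. We do not derive them from the dynamics, and
they presuppose an Ehrenfest time much shorter than the dwell time.

\esec{RMT model}We use the stub model \cite{bb96,stub}. Let $U$ be a
matrix of size $D=N+M$ from the circular unitary ensemble (CUE) or, with
TRS, the circular orthogonal ensemble (COE). A stub closes $M$ of its
channels. The other $N$ meet barriers with reflection amplitudes
$0\le r_c<1$. With $r=\mathrm{diag}(r_c)$, $\kappa=(1-r^2)^{1/2}$ and
$\Pi$ the $N\times D$ projection on the lead channels, the scattering
matrix is
\begin{equation}\label{stub}
S(\epsilon)=-r+\kappa\,\Pi\, U(1-RU)^{-1}\Pi^\dagger\kappa,\qquad
R=r\oplus\rme^{\rmi\epsilon/M}1_M .
\end{equation}
Without a stub, $S$ follows the Poisson kernel \cite{brouwer95}. The
limit $M\to\infty$ gives the standard energy-dependent ensemble, with
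$\epsilon$ measured in units of $\hbar$ over the Heisenberg time. That
time corresponds to $D$ applications of $U$.

It is convenient to be more general. Take $n\ge1$ `solid' labels $a$ and
$n'\ge1$ `dashed' labels $b$. Give each label its own number $\rho$,
vectors $i,o\in\mathbb{C}^D$ and $D\times D$ matrix $R$, subject to
\begin{equation}\label{contr}
\left\|\begin{pmatrix}\rho&o^\dagger\\ i&R\end{pmatrix}\right\|\le1 .
\end{equation}
We study the correlator
\begin{equation}\label{corr}
\cF=\Big\langle\prod_a s_a\prod_b s_b^*\Big\rangle,\qquad
s=o^\dagger U(1-RU)^{-1}i .
\end{equation}
Every element of $S(\epsilon)$ has the form $\rho+s$, so all linear and
nonlinear moments are finite sums of such correlators. Our one further
assumption is that, for some $\Gamma>0$ and $B\geq1$,
\begin{equation}\label{open}
D-\Tr RR^\dagger\ge\Gamma,\qquad |D-\Tr RR'^\dagger|\le B\Gamma .
\end{equation}
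Here $R$ and $R'$ range over the matrices of all labels and, with TRS,
also over their transposes. For \eref{stub} this holds for every $M$ with
$\Gamma=\sum_c\kappa_c^2$ and $B=1+\max|\epsilon-\epsilon'|/\Gamma$.
Throughout, $C$ and $c$ denote positive constants that depend only on
$n$, $n'$ and $B$ and may change from line to line.

To resolve the correlator in time, put $\psi_t=U(RU)^{t-1}i$,
$\psi(z)=\sum_{t\ge1}z^t\psi_t$ and $s(z)=o^\dagger\psi(z)$. Note that
$\psi=zU(i+R\psi)$. Applying the matrix in \eref{contr} to $(1,\psi(z))$
and to $(0,\psi_t)$ gives
\begin{equation}\label{flux}
|s(z)|\le2\quad(|z|\le1),\qquad
|o^\dagger\psi_t|^2\le\|\psi_t\|^2-\|\psi_{t+1}\|^2 .
\end{equation}
Let $X_T$ and $Y_T$ be the Taylor coefficients of the bounded rational
functions $X=\prod_as_a(z)$ and $Y=\prod_bs_b(z)$. The ensembles are
invariant under $U\to\rme^{\rmi\theta}U$, so Parseval's identity gives
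\begin{equation}\label{time}
\cF=\sum_{T\ge1}F(T),\qquad F(T)=\langle X_TY_T^*\rangle .
\end{equation}

\esec{Semiclassical diagrams}Associate a trajectory with each label and
divide it into one or more consecutive pieces, with $L$ solid and $L$
dashed pieces in total. A \emph{configuration} pairs each solid piece
with a dashed one to form a \emph{link}. Without TRS the two run in
parallel. With TRS each link is either parallel or antiparallel. We call
the two ends of a link its \emph{ports}. A trajectory passes from the
port where it leaves one link to the port where it enters the next along
a \emph{stretch}.

Each port carries one solid stretch or trajectory end, and one dashed
stretch or trajectory end. The stretches therefore form alternating
cycles and paths. A cycle with $l$ solid stretches is an
\emph{$l$-encounter}. A path joins two trajectory ends and is called a
\emph{lead vertex}; it is a \emph{leaf} if it consists of a single port.
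A \emph{diagram} is a configuration without $1$-encounters. If it has $V$
encounters, its \emph{order} is $k=L-V$.

Give each port an index in $\{1,\dots,D\}$. A stretch of the solid
trajectory $a$ from index $j$ to index $j'$ carries the factor
$(R_a)_{j'j}$, while its start and finish carry the corresponding
components of $i_a$ and $o_a^*$. Dashed trajectories carry the complex
conjugates. Let $\tau_v$ be the product of these factors on a cycle or
path $v$, summed over its indices. On a path $|\tau_v|\le1$, and on a
cycle
\begin{equation}\label{trace}
\tau_v=\Tr R_{a_1}R_{b_1}^\dagger\cdots R_{a_l}R_{b_l}^\dagger ,
\end{equation}
where with TRS some of the $R$ may be transposed. For a link $e$ shared
by $a$ and $b$, put $\tau_e=\Tr R_aR_b^\dagger$ if it is parallel and
$\tau_e=\Tr R_a^{\top}R_b^\dagger$ otherwise. Writing $l_v$ for the
number of solid stretches in $v$, we give a diagram $G$ the weight
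\begin{equation}\label{weight}
w_G(x)=x^n\prod_{\text{links}}\frac{1}{D-x\tau_e}
\prod_{\text{encounters}}\!\!\left(x^{l_v}\tau_v-D\right)
\prod_{\text{lead vertices}}\!\!x^{l_v}\tau_v .
\end{equation}
The semiclassical contributions of order $k$ to $F(T)$ and to $\cF$ are
defined by
\begin{equation}\label{orders}
\sum_TF_k(T)x^T=\sum_{G\text{ of order }k}w_G(x),\qquad
\cF_k=\sum_{G\text{ of order }k}w_G(1).
\end{equation}

For the model (\ref{stub}) at $x=1$ and $M\to\infty$, the link and
encounter factors become
\begin{equation}\label{rules}
\Big[\sum_c(1-r_c^2)-\rmi(\epsilon_a-\epsilon_b)\Big]^{-1},\qquad
-\Big[\sum_c(1-r_c^{2l})-\rmi\sum_{j=1}^l(\epsilon_{a_j}-\epsilon_{b_j})\Big].
\end{equation}
A lead vertex forces its two ends into the same channel $c$. It
contributes $\kappa_c$ for each end and $r_c$ for each stretch reflected
by the barrier. These are the semiclassical rules of
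Refs.~\cite{muller07,bk10,whitney07,kr13}. Taking
$x=\rme^{\rmi\omega/D}$ shifts all solid energies by $\omega$ in this
limit, so $T/D$ is the total duration of the solid trajectories in units
of the Heisenberg time.

\esec{Coloring the encounters}We use three known facts. First, the
average of $T$ elements of $U$ and $T$ elements of $U^*$ is
\begin{equation}\label{wg}
\langle U\cdots U\,U^*\cdots U^*\rangle=\sum_\varpi\Wg_D(\varpi)\,\delta_\varpi .
\end{equation}
Here $\varpi$ is a bijection from the $2T$ indices of the $U$ to those of
the $U^*$, respecting rows and columns for the CUE, and $\delta_\varpi$
sets corresponding indices equal \cite{samuel80,bb96}. The coefficients
are rational in $D$, and we need the formula only for $D>2T$. Second, they
satisfy a recursion, recalled in \eref{rec} below. Third, the theorem of
Berkolaiko and Kuipers \cite{bk12,bk13} states that, as a series in
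$1/D$,
\begin{equation}\label{bk}
\Wg_D(\varpi)=\sum_{G_0}(-D)^{V}D^{-L}.
\end{equation}
The sum is over diagrams with $T$ solid and $T$ dashed trajectories whose
lead vertices are all leaves, and which pair the trajectory ends
according to $\varpi$.

Expand $X_TY_T^*$ as a sum over durations with
$\sum_at_a=\sum_bt_b=T$, and apply \eref{wg}. The matrices $R$ are
contracted into closed loops, which give traces, and into open paths. We
define a rational function $F(T;\lambda)$ by replacing $\Wg_D$ with
$\Wg_{\lambda D}$ and multiplying each closed loop by $\lambda$. Then
$F(T;1)=F(T)$ for $2T<D$. We claim that its expansion at
$\lambda=\infty$ is
\begin{equation}\label{formal}
F(T;\lambda)=\sum_{k\ge1}\lambda^{-k}F_k(T).
\end{equation}

To see this, insert \eref{bk}. Each factor $U$ or $U^*$ becomes a
trajectory of a diagram $G_0$. Join the trajectories belonging to the
same $s$ in order, adding one stretch for each factor $R$. The new
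stretches touch only leaves of $G_0$, and they form exactly the loops and
paths above. Color the encounters of $G_0$ white and the new cycles
black. We obtain a configuration of $n+n'$ trajectories with the
following weights: $1/(\lambda D)$ for a link, $-\lambda D$ for a white
encounter (which has $l\ge2$), $\lambda\tau_v$ for a black encounter
(which has $l\ge1$), and $\tau_v$ for a lead vertex.

Conversely, take any configuration colored in this way and delete the
stretches in its black encounters and lead vertices. This recovers the
durations and $G_0$, so the construction is a bijection. The number of
deleted solid stretches is $T-n$, and we mark each of them by $x$. Since
there are fewer than $T$ black encounters, finitely many terms contribute
to each power of $x$ and $\lambda$.

We now sum over the colors. An encounter with $l\ge2$ gives
$\lambda(x^l\tau_v-D)$. A $1$-encounter is necessarily black. It joins
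two links that are consecutive on both of their trajectories and have the
same relative orientation. Merging all such links reduces the
configuration to a unique diagram, and each link of that diagram may have
contained any number $j$ of $1$-encounters. Its total weight is
\[
\sum_{j\ge0}\frac{(\lambda x\tau_e)^j}{(\lambda D)^{j+1}}
=\frac{1}{\lambda(D-x\tau_e)} .
\]
Each diagram thus acquires the weight $\lambda^{V-L}w_G(x)$, which proves
\eref{formal}.

The last sum is the ladder of Brouwer and Beenakker \cite{bb96}. The form
of the encounter factor is also what Zirnbauer's color--flavor
transformation \cite{zirnbauer96} suggests, given the correspondence
between encounters and $\sigma$-model vertices \cite{muller05}. However,
\eref{formal} concerns a fixed $T$, whereas the relevant times are of
order $D/\Gamma$ and diverge with the stub. To compare the two theories
we need uniform bounds.

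\esec{Counting diagrams}Fix a perfect matching of $2L$ points, and let
$\mathrm{cyc}(q)$ be the number of cycles it forms with another matching
$q$. Adding the pairs of $q$ one at a time gives
\begin{equation}\label{match}
\sum_qy^{\mathrm{cyc}(q)}=\prod_{j=0}^{L-1}(y+2j)\le(y+2L)^L,\qquad y>0 .
\end{equation}
An encounter of a diagram has at least four ports, so $V\le L/2$ and
$L\le2k$. There are at most $2^L$ ways to distribute $L$ links over the
solid trajectories, and this labels the ports. Close each trajectory by
pairing its first and last ports. The solid stretches then give a fixed
matching, and the dashed stretches give a matching $q$ with
$\mathrm{cyc}(q)\ge V$. The diagram is determined by $q$ and the $n'$
dashed starting ports. By \eref{match} with $y=L$, there are at most
$(3L)^LL^{-V}=3^LL^k$ choices of $q$. The number of diagrams of order $k$
is therefore at most
\begin{equation}\label{count}
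\sum_{L\le2k}2^L(2L)^{n'}3^LL^k\le(Ck)^k .
\end{equation}

Next we bound their weights. Put $\gamma=\Gamma/D\le1$ and
$h(x)=\Gamma+D|1-x|$, and let $|x|\le\rme^{\gamma/2}<2$. The
Cauchy--Schwarz inequality gives $|\tau_e|\le D-\Gamma$, and hence
$|D-x\tau_e|\ge D(1-\rme^{-\gamma/2})\ge\Gamma/3$. By \eref{open} we also
have $D|1-x|\le|D-x\tau_e|+2B\Gamma$. Together these give
$|D-x\tau_e|\ge h(x)/(4+6B)$.

For an encounter write $\tau_v=\Tr A_1\cdots A_l$, where each
$A_j=RR'^\dagger$ is a contraction. Its Hilbert--Schmidt distance from
the identity obeys
$\|1-A_j\|_{\rm HS}^2\le2\,\mathrm{Re}\,\Tr(1-A_j)\le2B\Gamma$. Taking
the trace of
\[
1-A_1\cdots A_l=\sum_j(1-A_j)-\sum_{j<j'}A_1\cdots A_{j-1}(1-A_j)(1-A_{j'})
\]
gives $|D-\tau_v|\le l^2B\Gamma$. It follows that
$|D-x^l\tau_v|\le D|1-x^l|+2^l|D-\tau_v|\le2^ll^2B\,h(x)$. Since
$\sum_vl_v\le L\le2k$, we obtain $|w_G(x)|\le C^kh(x)^{-k}$.

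On a circle $x=\varrho\rme^{\rmi\theta}$, with
$1/\rme\le\varrho\le\rme^{\gamma/2}$ and $|\theta|\le\pi$, we have
$h\ge cD(\eta+|\theta|)$ for any $0<\eta\le\gamma+|1-\varrho|$.
Parseval's identity and \eref{count} then give
\begin{equation}\label{pars}
\sum_T\varrho^{2T}|F_k(T)|^2\le\eta\left(\frac{Ck}{D\eta}\right)^{2k}.
\end{equation}
Choose $\varrho=\rme^{\gamma/2}$ and $\eta=\gamma$. The Cauchy--Schwarz
inequality and $\sum_{T\ge1}\rme^{-\gamma T/2}\le2/\gamma$ yield
\begin{equation}\label{A}
\sum_T\rme^{\gamma T/4}|F_k(T)|\le(C_0k/\Gamma)^k ,
\end{equation}
where $C_0$ is a constant of the same kind as $C$.

\esec{Short times}The factorial growth in \eref{A} disappears when the
time is restricted. After increasing $C_0$, we have for all integers
$k,T_0\ge1$
\begin{equation}\label{B}
\sum_{T\le T_0}|F_k(T)|\le(C_0T_0/D)^k .
\end{equation}
For $k\le T_0$, take $\varrho=\rme^{-k/T_0}$ and $\eta=k/(2T_0)$ in
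\eref{pars}. The left side of \eref{B} is then at most
$\rme^kk^{1/2}(2CT_0/D)^k$, as required.

For $k>T_0$ we must use the cancellations between diagrams, and
\eref{formal} gives access to them. Pair the two indices of each $U^*$,
and let $p$ be the pullback of this matching under $\varpi$. The
coefficient $\Wg_y(\varpi)$ depends only on $p$. As a rational function
of $y$ it satisfies \cite{samuel80,bb96,cm17}
\begin{equation}\label{rec}
y\,\Wg_y(p)+\sum_g\Wg_y(gp)=\chi(p)\,\Wg_y(p^\downarrow).
\end{equation}
The sum runs over a fixed list of permutations of the set of matchings,
$T-1$ of them for the CUE and $2T-1$ for the COE. The indicator $\chi(p)$
equals $1$ if $p$ pairs the two indices of the last $U$, and
$p^\downarrow$ is then $p$ with this pair removed. For complex $|y|>2T$
the system is diagonally dominant. Hence $\Wg_y$ has no poles there, and
induction on $T$ gives $\sum_p|\Wg_y(p)|\le(|y|-2T)^{-T}$.

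Fix the durations, which can be chosen in at most $4^T$ ways. The
matrices $R_a$, with each trajectory closed up as before, define a
matching of the indices of the $U$. Let $q$ be the pullback of the
corresponding matching of the indices of the $U^*$. There are at most
$\mathrm{cyc}(q)$ closed loops, and $\varpi$ is determined by $p$, $q$
and the preimages of the $n'$ dashed starting indices. On the circle
$|\lambda|=4T/D$, each loop has modulus at most $4T$. Then \eref{match}
gives
\[
|F(T;\lambda)|\le4^T(2T)^{n'}(2T)^{-T}(6T)^T\le C^T .
\]
By Cauchy's estimate, $|F_k(T)|\le C^T(4T/D)^k$. Summing over
$T\le T_0<k$ completes the proof of \eref{B}. Since $F(T;\lambda)$ is
analytic for $|\lambda|>2T/D$, we may also set $\lambda=1$ in
\eref{formal} to obtain
\begin{equation}\label{exact}
F(T)=\sum_{k\ge1}F_k(T),\qquad T<D/2 .
\end{equation}
Equations (\ref{A}), (\ref{B}) and (\ref{exact}) use \eref{contr} only
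through $\|R\|,\|i\|,\|o\|\le1$.

\esec{Long times}We now show that the remaining times contribute
exponentially little. Suppose that $\Gamma$, and hence $D$, exceeds a
large constant. Choose $C_0\ge1$ to be valid also for $n=n'=1$, and fix
\[
k_0=\frac{\Gamma}{\rme^2C_0},\qquad
T_0=\Big\lfloor\frac{D}{\rme C_0}\Big\rfloor,\qquad
m=\Big\lfloor\frac{T_0}{2\max(n,n')}\Big\rfloor\ge cD .
\]
Up to $k=k_0$, successive bounds in \eref{A} decrease by at least a
factor $\rme$. Together with \eref{B} this gives
\begin{equation}\label{sums}
\sum_{K\le k\le k_0}(C_0k/\Gamma)^k\le2(C_0K/\Gamma)^K,\qquad
\sum_{k>k_0}\sum_{T\le T_0}|F_k(T)|\le2\rme^{-k_0}.
\end{equation}

The survival probability $P_t=\langle\|\psi_t\|^2\rangle$ of any label is
nonincreasing. It is also the sum of $D$ correlators $F(t)$ with
$n=n'=1$, in which $o$ runs over an orthonormal basis. Equations
(\ref{A}), (\ref{exact}) and (\ref{sums}) therefore give
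\begin{equation}\label{surv}
P_m\le\frac2m\sum_{m/2<t\le m}P_t
\le\frac{2D}{m}\left(\rme^{-\gamma m/8}+2\rme^{-k_0}\right)\le C\rme^{-c\Gamma}.
\end{equation}

Let $\|\cdot\|_j$ denote the $L^j$ norm over the ensemble and the unit
circle. Form the de la Vall\'ee Poussin mean $\tilde s$ of $s(z)$, which
multiplies the coefficient of $z^t$ by $1$ for $t\le m$, by $2-t/m$ for
$m\le t\le2m$, and by $0$ afterwards. This is a convolution with a kernel
of $L^1$ norm at most $3$. By \eref{flux}, $|\tilde s|\le6$ and
$\|s-\tilde s\|_2^2\le P_m$. The polynomial
$\tilde X=\prod_a\tilde s_a$ has degree at most $T_0$. Replacing the
factors of $X$ one at a time, we find
\[
\sum_{T>T_0}\langle|X_T|^2\rangle\le\|X-\tilde X\|_2^2\le C\rme^{-c\Gamma}.
\]
The same holds for $Y$, and so
\begin{equation}\label{tail}
\sum_{T>T_0}|F(T)|\le C\rme^{-c\Gamma}.
\end{equation}

\esec{Equivalence with RMT}We can now state the main result.

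\medskip\noindent\textbf{Theorem 1.}
\emph{Let $U$ belong to the CUE or the COE, and assume
Eqs.~(\ref{contr}) and (\ref{open}). There is a constant $C$, depending
only on $n$, $n'$ and $B$, such that for every $D$, every $K\ge1$ and
every $0<\sigma\le1/(2C)$,}
\begin{align}
\Big|\cF-\sum_{k<K}\cF_k\Big|&\le\left(\frac{CK}{\Gamma}\right)^K,\label{main}\\
\sum_{T\le\sigma D}\Big|F(T)-\sum_{k<K}F_k(T)\Big|&\le2(C\sigma)^K.\label{main2}
\end{align}

\noindent\emph{Proof.} Equation (\ref{main2}) follows from
Eqs.~(\ref{B}) and (\ref{exact}). For \eref{main}, first let $\Gamma$ be
large and $K\le k_0$. Then
\[
\cF-\sum_{k<K}\cF_k=\sum_{T>T_0}F(T)-\sum_{k<K}\sum_{T>T_0}F_k(T)
+\sum_{k\ge K}\sum_{T\le T_0}F_k(T).
\]
The first two terms are bounded by $C\rme^{-c\Gamma}$, by
Eqs.~(\ref{tail}) and (\ref{A}). The third is bounded by
$2(C_0K/\Gamma)^K+2\rme^{-k_0}$, by Eqs.~(\ref{A}) and (\ref{sums}).
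Finally, $\rme^{-c\Gamma}\le[K/(c\Gamma)]^K$. In all other cases
$K/\Gamma$ is bounded below by a constant. The claim then follows from
$|\cF|\le2^{n+n'}$ and \eref{A} by increasing $C$. \hfill$\square$

\medskip
The bounds do not involve $M$. Thus \eref{main} holds for every limit
point of the RMT correlator as $M\to\infty$, with $\cF_k$ computed from
the rules (\ref{rules}). Truncating at $K\approx\Gamma/(\rme C)$ leaves
an error of order $\rme^{-c\Gamma}$. Equation (\ref{main2}) does not
require many channels: the series converges to RMT at short times even
for $N=1$.

An exponentially small error is unavoidable. Take the CUE with $D=N\ge2$
and a uniform barrier $r$. Unitary invariance and
$\langle|\Tr U^t|^2\rangle=\min(t,N)$ give
$\langle(U^t)_{11}(U^t)_{22}^*\rangle=[\min(t,N)-1]/(N^2-1)$. Summing
over $t$, we obtain
\begin{equation}\label{example}
\langle(S_{11}+r)(S_{22}+r)^*\rangle=\frac{r^2-r^{2N}}{N^2-1}.
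\end{equation}
The leading diagram has two links, traversed in opposite order by the two
trajectories, and two lead vertices of value $\kappa^2r$. Its weight is
$(\kappa^2r)^2/(N\kappa^2)^2=r^2/N^2$, in agreement with \eref{example}.
Each $\cF_k$ is $N^{-k}$ times a function of $r$, so by Theorem 1 the
full series sums to $r^2/(N^2-1)$. It misses the term $r^{2N}$, which
comes from times beyond the Heisenberg time. The same mechanism was
identified for the delay time in Ref.~\cite{araujo26}.

\esec{Broken time reversal symmetry}A magnetic field $\phi$ is modeled by
taking $U$ from the COE and giving the stub a nonsymmetric reflection
matrix \cite{bb96,stub}. For even $M$, we multiply the stub block of
\eref{stub} by $\exp(\rmi\phi\Sigma/\sqrt M)$, where
$\Sigma=\Sigma^\dagger=-\Sigma^{\top}$ and $\Sigma^2=1$. Transposition
reverses $\phi$, and
\[
\Tr\exp(\rmi\phi\Sigma/\sqrt M)=M\cos(\phi/\sqrt M)=M-\phi^2/2+O(1/M).
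\]
Condition (\ref{open}) holds uniformly in $M$ for bounded
$\phi^2/\Gamma$, even if each trajectory has its own field. For ideal
leads at a common energy and field, put $\xi=2\phi^2/N$. As
$M\to\infty$, an antiparallel link contributes $1/[N(1+\xi)]$ and an
encounter contributes $-N(1+\mu^2\xi)$. Here $\mu$ is the number of
transposed solid factors in \eref{trace} minus the number of transposed
dashed ones. These are the crossover rules of
Refs.~\cite{muller07,sn06}, which are therefore covered by Theorem 1.

\esec{Spin-orbit interaction}In the circular symplectic ensemble (CSE),
let $D$ count both spin states. Multiplication by the symplectic unit,
which can be absorbed into $R$ and $i$, makes $U$ antisymmetric. Equation
(\ref{wg}) then holds with the coefficient
$(-1)^T\sgn(\varpi)\Wg^{\rm COE}_{-D}(\varpi)$ \cite{bb96,matsumoto13}.
Let $\alpha$ be the number of antiparallel links of a diagram. Let $f_v$
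be the number of transposed factors in \eref{trace}, and let $f$ be its
sum over the encounters. The diagrams in \eref{bk} satisfy
\begin{equation}\label{sign}
(-1)^{\alpha+f}=\sgn(\varpi)\,(-1)^{L+V+T}.
\end{equation}

To prove this, list the ports along the solid trajectories and again
along the dashed ones. The two lists differ by a permutation of sign
$(-1)^\alpha$. Moving the last port of each trajectory next to its first
is an even permutation. It turns each list into a sequence of ordered
pairs, namely trajectory ends and stretches, which can be rearranged
without changing the sign. The ends contribute $\sgn(\varpi)$. An
encounter contributes $-1$ for a cyclic shift of its $2l_v$ ports, and a
further $-1$ for each stretch directed against the cycle. The number of
such stretches has the parity of $l_v+f_v$. Since $\sum_vl_v=L-T$,
\eref{sign} follows.

Thus \eref{bk} holds for the CSE with the extra factor
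$(-1)^{\alpha+f}$. In the coloring argument a white encounter now has
weight $-(-1)^{f_v}\lambda D$, and an antiparallel link has weight
$-1/(\lambda D)$. The result is \eref{weight} multiplied by
$(-1)^{\alpha+f}$, with $R^{\top}$ replaced by $-R^{\top}$ in the traces
of links and encounters. We make the same replacement in \eref{open}. No
estimate depends on these signs, so \emph{Theorem 1 also holds for the
CSE}. For ideal leads and a spin-independent stub, $-R^{\top}=R$. The
sign then alternates with the order by \eref{sign}, and spin doubles the
number of channels. This reproduces the semiclassical factor $-1/2$ per
order \cite{bw07,bk12}.

\esec{Delay times}The Wigner--Smith matrix
$Q=-\rmi S^\dagger\partial_\epsilon S$ is unbounded, so it needs a
further argument. We use \eref{stub} for the COE ($\beta=1$) or the CUE
($\beta=2$), with $M\ge N$ and $r_c\le r_{\max}<1$. Constants may now
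depend on $r_{\max}$. Let $\psi(z)$ be the $D\times N$ matrix obtained
from $i=\Pi^\dagger\kappa$, and let $\Psi(\epsilon)$ consist of the stub
rows of $\psi(1)$. Flux conservation at $U$ and at the barriers gives
\begin{equation}\label{ward}
S^\dagger(\epsilon')S(\epsilon)-1
=M\big(\rme^{\rmi(\epsilon-\epsilon')/M}-1\big)\,Q(\epsilon',\epsilon),\qquad
Q(\epsilon',\epsilon)=\frac{\Psi^\dagger(\epsilon')\Psi(\epsilon)}{M},
\end{equation}
so that $Q=Q(\epsilon,\epsilon)$.

The mean of a product of $n$ elements of such matrices is an average of
$M^n$ correlators (\ref{corr}). In each of them, every solid trajectory
and its dashed partner share a stub basis vector as their $o$. We define
$F(T)$, $F_k(T)$ and $\cF_k$ by the same average. As $M\to\infty$, the
terms in which two pairs choose the same vector become negligible. A path
starting at such an end must finish at its partner, and its value tends
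to $1$. A path with more than one port is an encounter containing one end
point. For ideal leads at equal energies the weights are therefore $1/N$
per link, $-N$ per ordinary encounter, and $1$ per encounter containing
one end point. No encounter contains more than one. These are the rules
of Kuipers, Savin and Sieber \cite{kss14}.

\medskip\noindent\textbf{Theorem 2.}
\emph{For $\beta=1,2$ and $N$ sufficiently large in terms of $n$,
\eref{main} holds for the mean of any product of $n$ elements of the
matrices $Q(\epsilon',\epsilon)$, uniformly in $M\ge N$. For ideal leads,
the semiclassical series for every joint moment
$\langle\prod_j\Tr Q^{n_j}\rangle$ is the $1/N$ expansion of
$\langle\prod_j\Tr W^{-n_j}\rangle$. Here $W>0$ is a real symmetric
($\beta=1$) or Hermitian ($\beta=2$) $N\times N$ matrix with density
proportional to $(\det W)^{\beta N/2}\rme^{-\beta\Tr W/2}$.}

\medskip\noindent\emph{Proof.} The law of $W$ is the Laguerre ensemble of
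Brouwer, Frahm and Beenakker \cite{bfb97}. We first derive a version of
their result for finite $M$ and ideal leads. The stub phase can be
absorbed into $U$. Write $U=(1-\rmi H)(1+\rmi H)^{-1}$, so that $H$ has
density proportional to $|\det(1+\rmi H)|^{-\nu}$ with
$\nu=\beta(D-1)+2$ \cite{brouwer95}. Parametrize the lead and stub blocks
as
\[
H=\begin{pmatrix}\Lambda+y^\dagger g^{-1}y&y^\dagger g^{-1}\\
g^{-1}y&g^{-1}\end{pmatrix},
\]
which has Jacobian $|\det g|^{-\nu}$. Solving the scattering equations
gives $\Psi=-y(1+\rmi\Lambda)^{-1}$. We also have
\[
\det(1+\rmi H)=\det(1+\rmi\Lambda)\,\frac{\det(g+\rmi A)}{\det g},\qquad
A=1+y(1+\rmi\Lambda)^{-1}y^\dagger ,
\]
so the powers of $\det g$ cancel. With $Z=y(1+\Lambda^2)^{-1/2}$, the
Hermitian part of $A$ is $1+ZZ^\dagger$, and
$ZZ^\dagger=\Psi\Psi^\dagger$. We integrate out $g$ by a shift and a
rescaling. This leaves a density for $Z$ proportional to
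$\det(1+Z^\dagger Z)^{-\beta(M+2N-1)/2-1}$.

Let $\Xi$ be an $M\times N$ matrix of real or complex standard Gaussians,
independent of $W$. Integrating over $W$ shows that $\Xi W^{-1/2}$ has
the same density as $Z$. Hence the eigenvalues of $Q$ are distributed as
those of
\begin{equation}\label{law}
W^{-1/2}\,(\Xi^\dagger\Xi/M)\,W^{-1/2}.
\end{equation}
The diagonal elements of $W^{-1}$ are reciprocals of gamma variables with
shape $\beta N/2+1$ and rate $\beta/2$. Any fixed moment of $\Tr W^{-1}$
is therefore bounded for large $N$. It follows that
\begin{equation}\label{mom}
\big\langle(\|\psi(1)\|^2/M)^j\big\rangle\le CN^j,\qquad j\le2n .
\end{equation}
Barriers multiply $\psi(1)$ on the right by $(1-rS_0)^{-1}\kappa$, where
$S_0$ is the scattering matrix with ideal leads. This factor has norm at
most $1/(1-r_{\max})$, so \eref{mom} remains true.

Equations (\ref{A}), (\ref{B}) and (\ref{exact}) survive the average over
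stub vectors, and \eref{surv} is unchanged. By \eref{mom} and phase
invariance, $\psi(z)$ almost surely has no pole on the unit circle, so
\eref{time} holds and $\sum_tP_t<\infty$. It remains to prove
\eref{tail}. For $S(z)=-r+\kappa\Pi\psi(z)$, flux conservation reads
\[
S(z')^\dagger S(z)-1=\big[1-(zz'^*)^{-1}\big]\psi(z')^\dagger\psi(z).
\]
Differentiating gives $zS^\dagger\partial_zS=\psi^\dagger\psi$ on the
unit circle. Parseval's identity for a column of $z\partial_zS$, together
with \eref{mom}, yields $\sum_tt^2(P_t-P_{t+1})\le CN^2M^2$. Thus
$P_t\le CN^2M^2/t^2$, and
\[
\frac1M\sum_{t>m}P_t\le\frac1M\sum_{t\ge1}\min\big(P_m,\,CN^2M^2/t^2\big)
\le CNP_m^{1/2}.
\]

Let $\zeta_a(z)$ be the stub part of the relevant column of $\psi(z)$,
divided by $\sqrt M$. The role of $X$ is now played by
$\bigotimes_a\zeta_a$, that of $Y$ by $\bigotimes_b\zeta_b$, and
$F(T)=\langle Y_T^\dagger X_T\rangle$. We have just shown that
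$\|\zeta-\tilde\zeta\|_2\le C\rme^{-cN}$. By \eref{mom}, the $L^{4n}$
norms of $\zeta$ and $\tilde\zeta$ are at most $CN^{1/2}$. Interpolation
then gives $\|\zeta-\tilde\zeta\|_{2n}\le C\rme^{-cN}$, and H\"older's
inequality gives $\|X-\tilde X\|_2\le C\rme^{-cN}$. This proves
\eref{tail}. The proof of Theorem 1 now applies, with $|\cF|\le CN^n$ in
place of $|\cF|\le2^{n+n'}$.

Finally, let $M\to\infty$ for ideal leads. Then $\Xi^\dagger\Xi/M\to1$
with all moments, so by \eref{law} the trace moments of $Q$ tend to those
of $W^{-1}$. The sums over channels multiply the remainder by at most
$N^n$, which is harmless because $K$ is arbitrary. \hfill$\square$

\medskip
The older semiclassical prescription, which extracts delay times from
energy correlators \cite{bk10}, gives the same series. To see this for
ideal leads, fix $\omega=(\epsilon-\epsilon')/N\ne0$ and take any product
of traces of powers of \eref{ward}, of total degree $n$. As
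$M\to\infty$, Theorem 1 expands its left side and Theorem 2 its right
side. Asymptotic expansions in $1/N$ are unique, so the coefficients
agree. They are rational in $\omega$, and we may divide by
$(\rmi N\omega)^n$ and let $\omega\to0$ in each of them.

\esec{Conclusions}The agreement between semiclassics and RMT does not
rely on all encounters having equal weight. The weights arising from
energy differences, magnetic fields and barriers each split into an ideal
part and a trace, and this reduces them to the case solved in
Refs.~\cite{bk12,bk13}. The resulting series is exact at short times and
exponentially accurate for many channels. In particular, the Laguerre
statistics of the delay times follow to all orders from the rules for
correlated trajectories.

Our constants depend on the number of trajectories. Theorem 1 therefore
covers each correlator entering the density of states of an Andreev
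billiard, but it does not justify summing over all of them. It also
remains open to find a general semiclassical account of exponentially
small terms such as the one in \eref{example}.

\end{document}
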